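\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\da}{\measuredangle}

\title{On distinct angles in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konyagin, Passant and Rudnev showed that $N$ points in the plane which satisfy an order assumption, for instance points in convex position, determine $\Omega(N^{5/4})$ distinct angles unless they lie in the union of a circle and its centre. We prove this using only the pigeonhole principle and the inscribed angle theorem.

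The theorem is deduced from a stronger form of their dichotomy: either there are $\Omega(N^{4/3})$ distinct angles, or $\Omega(N)$ of the points lie on a circle.

In place of their analysis of cubic curves, we use the fact that an observer can be located from the two angles subtended by three known points.
\end{abstract}

\maketitle

\section{Introduction}

Which non-collinear sets of $N$ points in the plane have only $O(N)$ distinct angles? Equally spaced points on a circle do, with or without the centre. So do suitably spaced points on a line, together with one further point and, optionally, its mirror image. Other sets are expected to have many more angles, although $O(N^2)$ is possible even in general position \cite{FKMPPW}.

Throughout, $N$ is large. Each of $X\ll Y$, $Y\gg X$, $X=O(Y)$ and $Y=\Omega(X)$ means that $X\le cY$ for a constant $c>0$. The constants in a conclusion depend only on those in the hypothesis, and on $\epsilon$ where it appears. We write $[n]=\{1,\dots,n\}$.

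Konyagin, Passant and Rudnev \cite{KPR} proved the lower bound $\Omega(N^{5/4})$ under the order assumption stated below. Roche-Newton \cite{RN} obtained a superlinear bound for Cartesian products. Recently Bhowmick, Roche-Newton and Warren \cite{BRW} showed that every set not of the above circular or linear shapes has $N^{1+c}$ angles, even at a single vertex. Their proof uses the weak polynomial Freiman--Ruzsa theorem and the subspace theorem, and it gives a small unspecified $c>0$, so it does not recover the exponent $5/4$. The purpose of this note is to give a short, self-contained proof of the result of \cite{KPR}.

\begin{definition}[Order assumption \cite{KPR}]\label{d:order}
A finite set $P\subset\R^2$ satisfies the \emph{order assumption} with disjoint subsets $P_1,P_2\subset P$ if no point of $P_1$ is collinear with two points of $P_2$, and a line rotating anticlockwise about $x\in P_1$ meets the points of $P_2$ in a cyclic order that does not depend on $x$.
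\end{definition}

One may rotate a ray instead of a line, as in \cite[Definition 2.1]{KPR}. The proof covers both versions. Our results are as follows.

\begin{theorem}\label{t:main}
Let $P\subset\R^2$ be a set of $N$ points with $KN$ distinct angles, for which the order assumption holds with $|P_1|,|P_2|=\Omega(N)$. Then either $K=\Omega(N^{1/3})$, or some circle contains at least a quarter of $P_1$.
\end{theorem}

In \cite[Theorem 1.2]{KPR} the alternatives are $K=\Omega(N^{1/4})$ and $\Omega(N/K)$ co-circular points. A single vertex in $P_1$ already shows that $K\gg1$, so Theorem \ref{t:main} strengthens both. From it we deduce the main result of that paper, \cite[Theorem 1.3]{KPR}.

\begin{theorem}[Konyagin--Passant--Rudnev]\label{t:unc}
Let $P\subset\R^2$ be a set of $N$ points for which the order assumption holds with $|P_1|,|P_2|=\Omega(N)$. Unless $P$ lies in the union of a circle and its centre, it has $\Omega(N^{5/4})$ distinct angles.
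\end{theorem}

Each vertex of a convex polygon sees the other vertices in their order along the boundary, within an angle smaller than $\pi$. So we may take $P_1$ and $P_2$ to be two disjoint runs of $\lfloor N/2\rfloor$ consecutive vertices, which gives the following.

\begin{corollary}\label{c:convex}
The vertices of a convex $N$-gon determine $\Omega(N^{5/4})$ distinct angles, unless they lie in the union of a circle and its centre.
\end{corollary}

The centre is not mentioned in \cite[Corollary 1.4]{KPR}, but it has to be. Indeed, take $N-1$ equally spaced points on a quarter of a circle, endpoints included, and add the centre. This set is in convex position and is not co-circular, yet all its angles are multiples of $\pi/(4(N-2))$.

\subsection{Discussion}

The proof in \cite{KPR} compares two angles at the same vertex. The vertices from which two given segments subtend equal angles lie on a curve which is in general cubic. One then has to classify the reducible cubics, bound their multiplicities and estimate weighted incidences. That proof also uses the Pl\"unnecke--Ruzsa inequality, the convexity theorem of Elekes, Nathanson and Ruzsa \cite{ENR}, and a further argument for sets spread over several rich circles. None of these steps is needed here.

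We compare angles at different vertices instead. List the $KN$ angles in increasing order, and let $p_1,p_2,\dots$ be the points of $P_2$ in their common order. For $x\in P_1$ and fixed $j$, the angle from $p_j$ to $p_i$ at $x$ moves through the list as $i$ grows, so a typical step has length $O(K)$. Hence, for a suitable $i$, there are $\Omega(N^2)$ pairs $(x,j)$ for which the three angles from $p_j$ to $p_{i-1},p_i,p_{i+1}$ are within $O(K)$ places of each other. The list has only $O(K^3N)$ such triples. But the triple determines $x$, and then $j$, unless $x$ is on the circle through $p_{i-1},p_i,p_{i+1}$. So either $K^3\gg N$ or this circle contains $\Omega(N)$ points. In the latter case a second count of the same kind proves Theorem \ref{t:unc}.

Counting translates of consecutive elements that stay close together in a sumset is an idea of Solymosi \cite{So}; see also Ruzsa, Shakan, Solymosi and Szemer\'edi \cite{RSSS}. Li and Shakan \cite{LS} extended it to longer runs of consecutive elements. Our second count is the one used in \cite{RSSS} for distinct pairs of consecutive differences, with a geometric lemma in place of convexity. Locating $x$ from two angles is the classical Snellius--Pothenot resection problem of surveying. From \cite{KPR} we take the use of neighbours in $P_2$, and the plan of finding a rich circle and then comparing its inscribed angles with the angles at a point off it. The new step is to run Solymosi's count for all vertices $x$ in one list, and to recover $x$ by resection.

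\paragraph{\textbf{Generalisations}}
Since Theorem \ref{t:main} has the exponent $4/3$, the exponent in Theorem \ref{t:unc} is now limited only by the case of a rich circle. There one can use the following estimate \cite[Corollary 2 of the arXiv version]{SW}. It plays no part in the proofs of Theorems \ref{t:main} and \ref{t:unc}.

\begin{theorem}[Stevens--Warren]\label{t:SW}
Let $f$ be strictly monotone, and strictly convex or concave, on an interval containing a finite set $B$. Then, for every $\epsilon>0$,
\[
|B-B|^5\,|f(B)-f(B)|^5\gg|B|^{13-\epsilon}.
\]
\end{theorem}

\begin{remark}\label{r:gen}\leavevmode
\begin{enumerate}
\item With Theorem \ref{t:SW}, the bound in Theorem \ref{t:unc} and Corollary \ref{c:convex} improves to $\Omega(N^{13/10-\epsilon})$. We verify this in Section \ref{s:SW}.
\item The sets $P_1,P_2$ need not be large. By \eqref{e:key}, whenever $|P_2|\ge8$ there are $\Omega(|P_1|^{1/3}|P_2|)$ angles, unless a quarter of $P_1$ is co-circular.
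\item It is remarked in \cite{KPR} that their dichotomy persists if one only bounds the number of angles at each vertex of $P_1$ separately. Our argument uses one list for all vertices, and we make no claim about that variant.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{t:main}}

After fixing notation, we bound the number of edges of a bipartite graph from below and from above.

\subsection{Definitions}\label{s:def}

Let $A(P)\subset(0,\pi)$ be the set of angles $\angle pxq$ formed by non-collinear triples in $P$. An \emph{inclination} of a line is a real number $\theta$ such that the line is parallel to $(\cos\theta,\sin\theta)$. It is unique modulo $\pi$. For $p,q\ne x$, the \emph{directed angle} $\da pxq\in\R/\pi\Z$ is the inclination of $xq$ minus that of $xp$. It is zero for collinear triples, and is congruent to $\pm\angle pxq$ otherwise. Put
\[
\Delta=\bigl\{\delta\in(-2\pi,2\pi):\ \delta\equiv\pm\alpha \pmod \pi\ \text{ for some }\alpha\in A(P)\cup\{0\}\bigr\},\qquad D=|\Delta|.
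\]
Thus $\Delta$ contains every representative in $(-2\pi,2\pi)$ of every directed angle of $P$. As $P$ is not collinear,
\begin{equation}\label{e:D}
D\le 8|A(P)|+3\ll|A(P)|.
\end{equation}

Given a positive integer $n$, call two distinct elements of $\Delta$ \emph{close} if their positions in the increasing list of $\Delta$ differ by at most $8D/n$.

\begin{lemma}\label{l:close}\leavevmode
\begin{enumerate}[(i)]
\item Each element of $\Delta$ is close to at most $16D/n$ others.
\item In a strictly monotone sequence in $\Delta$, at most $n/8$ pairs of consecutive terms fail to be close.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate. In (ii), each such pair moves the position by more than $8D/n$, and the total movement is less than $D$.
\end{proof}

For the rest of this section let $n=|P_2|\ge8$. Fix $p_1\in P_2$. For each $x\in P_1$, start at $xp_1$ and rotate the line of Definition \ref{d:order} through a half-turn (or the ray through a full turn). This gives an enumeration $p_1,\dots,p_n$ of $P_2$, independent of $x$, and inclinations $\theta_i(x)$ of the lines $xp_i$ with
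\[
\theta_1(x)<\theta_2(x)<\dots<\theta_n(x)<\theta_1(x)+2\pi.
\]
For $x\in P_1$ and $j\in[n]$, the numbers
\[
d_i(x,j)=\theta_i(x)-\theta_j(x),\qquad i=1,\dots,n,
\]
represent the directed angles $\da p_jxp_i$. They therefore form a strictly increasing sequence in $\Delta$. For $1<i<n$ define the bipartite graph
\[
G_i=\bigl\{(x,j)\in P_1\times[n]:\ d_i(x,j)\text{ is close to both }d_{i-1}(x,j)\text{ and }d_{i+1}(x,j)\bigr\}.
\]

\subsection{Lower bound: Pigeonholing}

\begin{proposition}\label{p:lower}
For some $i$ we have $|G_i|\ge n|P_1|/2$.
\end{proposition}

\begin{proof}
Fix $(x,j)$. A pair of consecutive terms of the sequence $d_i(x,j)$ that is not close excludes $(x,j)$ from at most two of the graphs. By Lemma \ref{l:close}(ii), the edge $(x,j)$ belongs to at least $n-2-n/4\ge n/2$ of them. There are fewer than $n$ graphs, so one of them contains at least half of $P_1\times[n]$.
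\end{proof}

\subsection{Upper bound: Locating the vertex}

We need the following fact, proved in Section \ref{s:lemmata}.

\begin{lemma}\label{l:resection}
Let $C$ be the circle or line through three distinct points $p,q,r$. A point $x\notin C$ is uniquely determined by the directed angles $\da pxq$ and $\da qxr$.
\end{lemma}

\begin{proposition}\label{p:upper}
Let $M$ be the largest number of points of $P_1$ on a circle. For every $i$ we have
\[
|G_i|\le Mn+256D^3/n^2.
\]
\end{proposition}

\begin{proof}
Let $C$ be the circle or line through $p_{i-1},p_i,p_{i+1}$. If $C$ is a line, it misses $P_1$ by the order assumption. So in either case at most $Mn$ edges $(x,j)$ have $x\in C$. Send each of the other edges to the triple
\[
\bigl(d_{i-1}(x,j),\ d_i(x,j),\ d_{i+1}(x,j)\bigr).
\]
The consecutive differences of this triple represent $\da p_{i-1}xp_i$ and $\da p_ixp_{i+1}$, so the triple determines $x$ by Lemma \ref{l:resection}. Its middle entry then determines $\theta_j(x)$, and hence $j$. The map is therefore injective. There are at most $D$ choices for the middle entry and then, by Lemma \ref{l:close}(i), at most $16D/n$ for each of the other two.
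\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{t:main}}

The two propositions give
\begin{equation}\label{e:key}
|P_1|\le 2M+512\,(D/n)^3.
\end{equation}
If $M<|P_1|/4$, then $D\gg n|P_1|^{1/3}\gg N^{4/3}$, and $K\gg N^{1/3}$ by \eqref{e:D}. \qed

\section{Proof of Theorem \ref{t:unc}}

It remains to deal with a rich circle.

\subsection{A circle and one more point}

The geometric input is the next lemma, also proved in Section \ref{s:lemmata}.

\begin{lemma}\label{l:chord}
Let $C$ be a circle with centre $o$, let $y\notin C\cup\{o\}$, and let $\rho$ be a rotation about $o$ other than the identity. For each $b\in\R/\pi\Z$, at most two points $q\in C$ satisfy $\da q\,y\,\rho(q)=b$.
\end{lemma}

\begin{proposition}\label{p:circle}
Suppose that $P$ contains $m\ge8$ points of a circle $C$, and a point $y$ which is neither on $C$ nor its centre. Then $|A(P)|\gg m^{5/4}$.
\end{proposition}

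\begin{proof}
Take $C$ to be the unit circle, and let a point $q$ travel along it. If $y$ is inside $C$, the ray $yq$ turns strictly monotonically and makes one full turn. If $y$ is outside, the tangents from $y$ divide $C$ into two closed arcs, on each of which the ray turns strictly monotonically through less than $\pi$. In both cases there are $n=\lceil m/2\rceil\ge4$ points
\[
q_i=(\cos2\alpha_i,\sin2\alpha_i)\in P,\qquad \alpha_1<\dots<\alpha_n<\alpha_1+\pi,
\]
such that the lines $yq_i$ have a strictly monotone sequence of inclinations $\beta_i$ with $|\beta_n-\beta_1|<2\pi$.

All differences $\beta_i-\beta_k$ lie in $\Delta$. So do all differences $\alpha_i-\alpha_j$, since $\alpha_i-\alpha_j$ represents the inscribed angle $\da q_jq_lq_i$ for any $l\ne i,j$. Define closeness as in Section \ref{s:def}, with the present $n$. Let $T$ be the set of triples $(i,j,k)\in[n-1]\times[n]\times[n]$ for which both
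\begin{equation}\label{e:pairs}
(\alpha_i-\alpha_j,\ \alpha_{i+1}-\alpha_j)\qquad\text{and}\qquad(\beta_i-\beta_k,\ \beta_{i+1}-\beta_k)
\end{equation}
are close pairs. By Lemma \ref{l:close}(ii), each $(j,k)$ occurs with at least $n-1-n/4\ge n/2$ values of $i$. Hence $|T|\ge n^3/2$.

The first pair in \eqref{e:pairs} determines $\alpha_{i+1}-\alpha_i$, and so the rotation of $C$ that takes $q_i$ to $q_{i+1}$. The second determines $\da q_iyq_{i+1}$. By Lemma \ref{l:chord}, the two pairs leave at most two possibilities for $i$. Once $i$ is known, they determine $j$ and $k$. By Lemma \ref{l:close}(i) there are at most $16D^2/n$ ordered close pairs, so
\[
n^3/2\le|T|\le2\,(16D^2/n)^2.
\]
Thus $D\ge(n/4)^{5/4}$, and the proposition follows from \eqref{e:D}.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t:unc}}

By Theorem \ref{t:main}, either $P$ has $\Omega(N^{4/3})$ angles and we are done, or some circle contains $\Omega(N)$ points of $P$. By hypothesis, some point of $P$ is neither on this circle nor its centre. Proposition \ref{p:circle} then gives $\Omega(N^{5/4})$ angles. \qed

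\subsection{Proof of Remark \ref{r:gen}(1)}\label{s:SW}

It suffices to replace $5/4$ by $13/10-\epsilon$ in Proposition \ref{p:circle}. The reduction to Theorem \ref{t:SW} is that of \cite[Section 3.1]{KPR}.

Choose coordinates so that $C$ is the unit circle, $y=(r,0)$ with $0<r\ne1$, and $\Omega(m)$ points of $P$ have the form $(\cos t,\sin t)$ with $0<t<\pi$. Let $f(t)\in(0,\pi)$ be the inclination of the line from $y$ to $(\cos t,\sin t)$. Its derivative
\[
f'(t)=\frac12+\frac{1-r^2}{2(1-2r\cos t+r^2)}
\]
is strictly monotone on $(0,\pi)$, and so vanishes at most once. Hence Theorem \ref{t:SW} applies to $f$ and a set $B$ of $\Omega(m)$ of these parameters $t$. Both $\frac12(B-B)$ and $f(B)-f(B)$ lie in $\Delta$, so $D\gg m^{13/10-\epsilon}$. \qed

\section{Proof of Lemmata}\label{s:lemmata}

We use the inscribed angle theorem in its directed form. For distinct points $p,q$ and $a\in\R/\pi\Z$, the set
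\[
C(p,q;a)=\{p,q\}\cup\{x\ne p,q:\ \da pxq=a\}
\]
is a circle if $a\ne0$, and is the line $pq$ if $a=0$. Two distinct curves, each a circle or a line, share at most two points.

\begin{proof}[Proof of Lemma \ref{l:resection}]
Let $a=\da pxq$ and $b=\da qxr$. The curves $C(p,q;a)$ and $C(q,r;b)$ both pass through $q$ and $x$. They are distinct, for otherwise $p,q,r,x$ would lie on one circle or line, contrary to $x\notin C$. So $x$ is their only common point other than $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:chord}]
We hold the chord still and move $y$. Fix $u\in C$, and note that $\rho(u)\ne u$. For $q\in C$, let $\sigma_q$ be the rotation about $o$ that takes $q$ to $u$. It takes $\rho(q)$ to $\rho(u)$ and preserves directed angles. So if $\da q\,y\,\rho(q)=b$, then $\sigma_q(y)$ lies on $C(u,\rho(u);b)$.

The point $\sigma_q(y)$ also lies on the circle through $y$ with centre $o$. Since $y\notin C$, this circle misses $u$, so it differs from $C(u,\rho(u);b)$. There are therefore at most two possibilities for $\sigma_q(y)$. Since $y\ne o$, the point $\sigma_q(y)$ determines $\sigma_q$, and hence $q$.
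\end{proof}

\end{document}
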